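\documentclass[aps,prl,nofootinbib,10pt,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bk{{\bf k}}

\begin{document}

\title{The conservative self-force Hamiltonian in Kerr is neither integrable nor smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative first-order self-force on a point particle in the Kerr
spacetime is known to generate Hamiltonian motion. Whether this motion is
integrable has been an open question in the gravitational case. We show
analytically that it is not, for every spin $0<a<M$. At every rational ratio
$\omega^\theta/\omega^r>1$ of polar to radial frequency, the Hamiltonian contains
every resonant harmonic that reflection symmetry allows. The broken tori are dense
in an open region of phase space, in which no deformation of the Carter constant is
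conserved and the Hamiltonian is nowhere $C^\infty$. The proof isolates logarithmic
singularities that wave tails produce at closed orbits. It also covers the scalar
self-force.
\end{abstract}

\maketitle

\noindent\textit{Introduction:}
A stellar-mass object spiraling into a massive black hole completes some $10^5$
orbits in the band of the LISA detector. Models of these sources treat the small
body as a point mass $\mu$, driven off a Kerr geodesic by its self-force
\cite{BarackPound}. They rely on the integrability of the geodesics. The inspiral
generically crosses resonances between the radial and polar motions, and the orbital
parameters jump at each crossing \cite{FH}. The conservative piece of the self-force
contributes to the jumps at leading order precisely if it breaks integrability.

Hamiltonians for the conservative motion were found for Schwarzschild by Vines and
Flanagan \cite{VF}, and for nonresonant Kerr orbits by Fujita {\it et al.}\
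\cite{Fujita}. Blanco and Flanagan \cite{BF} gave a construction that includes the
resonances. It has since been extended to spinning particles \cite{BFspin}, to
general nonlocal actions \cite{Blanco} and to second order in a scalar model
\cite{BFH}, and has been embedded in the dissipative dynamics \cite{LKPT}. In
action-angle variables the Hamiltonian of Ref.~\cite{BF} reads
\be
H=H_0(J)+\mu\sum_{\bk}H_\bk(J)\,e^{i\bk\cdot{\bf q}},\qquad
\bk=(k_r,k_\theta),\quad {\bf q}=(q^r,q^\theta).
\label{ham}
\ee
What it adds to the nonresonant theory are the amplitudes $H_\bk$, $\bk\neq0$, on
the resonant surfaces $k_r\omega^r+k_\theta\omega^\theta=0$, where
$\omega^i=\partial H_0/\partial J_i$. Those with odd $k_\theta$ vanish by reflection
symmetry. Integrability requires that the others vanish too, and Ref.~\cite{BF} does
not determine whether they do.

Flanagan and Hinderer conjectured that the motion is integrable \cite{FH}. For the
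scalar self-force, numerical work on individual orbits by Nasipak and Evans
\cite{NE}, and conclusively by Nasipak \cite{Nasipak}, found otherwise. For test
bodies with tidal quadrupoles, where the perturbation is local and explicit,
nonintegrability has been shown analytically \cite{Ramond}. To our knowledge the
gravitational self-force case has not been settled by any method, and no analytic
proof exists in the scalar case.

In this Letter we settle both. We set $G=c=M=1$ and label the bound geodesic tori by
their actions $J$. For each $0<a<1$ we construct an open set ${\cal U}$ of tori with
two properties.
\begin{itemize}
\item[(A)] ${\cal U}$ meets the resonant surface $\omega^\theta/\omega^r=n'/n$ for
every rational $n'/n>1$. It also contains all orbits with eccentricity $0<e<1$ and
sufficiently large semilatus rectum, for inclinations in any given compact range
that excludes equatorial and polar orbits.
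\item[(B)] Let ${\cal V}\subset{\cal U}$ be any nonempty open piece of a resonant
surface, and let $\bk$ be resonant there with $k_\theta$ even ($\bk=0$ is allowed).
Then $H_\bk$ does not agree almost everywhere on ${\cal V}$ with any $C^\infty$
function. In particular $H_\bk\ne0$ on a subset of ${\cal V}$ of positive measure.
\end{itemize}

We never compute $H_\bk$ itself. As one moves along a resonant surface, mode
frequencies pass through zero at the orbits that close in three
dimensions.\footnote{A different effect of vanishing mode frequencies, on the recoil
of equatorial inspirals, was studied in Ref.~\cite{vdM}.} The Green's function has a
branch point at zero frequency, so $H_\bk$ acquires a logarithmic singularity there.
Its coefficient involves only static solutions, and at high eccentricity it reduces
to a sum of positive terms.

\bigskip
\noindent\textit{General result for the Teukolsky Green's function:}
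Let $G_s(\omega)$ be the retarded inverse of the Teukolsky operator ${\cal O}_s$
\cite{Teuk} at frequency $\omega$, for $s=0,\pm2$, in the Kinnersley tetrad. The
separated solutions are $R(r)\Theta(\theta)e^{im\phi-i\omega t}$, with $\Theta$ real
for real $\omega$ and
\be
\Delta^{-s}(\Delta^{s+1}R')'
+\left[\frac{K^2-2is(r-1)K}{\Delta}+4is\omega r-\Lambda\right]R=0.
\label{radial}
\ee
Here $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$, and
\be
\Lambda=(\ell-s)(\ell+s+1)-2am\omega\left[1+\frac{s^2}{\ell(\ell+1)}\right]
+O(\omega^2).
\ee

We use the following weak form of the resolvent estimates proved by Millet for all
$|a|<1$ (Ref.~\cite{Millet}, Secs.~6 and 7, in particular Props.~7.4 and 7.7). For
any $j$, $k$ and $r_0$ there are $C$ and $p$ such that, for real $\omega\ne0$,
\be
\|\partial_\omega^jG_s(\omega)f\|_{C^k(r\le r_0)}
\le C\,(|\omega|+|\omega|^{-1})^p\,\max_{i\le p}\,\sup\,r^p|\partial^if|.
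\label{millet}
\ee
The static inverse $G_s(0)$ exists and obeys the $j=0$ bound without the frequency
factor. Near the horizon, ingoing coordinates and a regular tetrad are understood.

For $m\neq0$ the solution $R^{\rm in}$ that is ingoing at the horizon is analytic in
$\omega$ near zero. At $\omega=0$ it is proportional to
\be
x^{-s+i\gamma}(1+x)^{-s-i\gamma}\,
{}_2F_1(-\ell-s,\ell+1-s;1-s+2i\gamma;-x),
\ee
where $x=(r-r_+)/(r_+-r_-)$ and $\gamma=am/(r_+-r_-)$. The hypergeometric factor is a
polynomial of degree exactly $\ell+s$, so we can normalize the static solution by
$R^{\rm in}\sim r^{\ell-s}$ at large $r$. Fix an integer $N\ge3$. From the mode
$\ell=m=N$ we form
\be
\psi_s=R^{\rm in}\Theta\,e^{iN\phi-i\omega t},\qquad
\psi_s^\vee=\Delta^sR^{\rm in}\Theta\,e^{-iN\phi+i\omega t},
\ee
which solve the equations of spin weight $s$ and $-s$ respectively. We write
$(f,f')=\int ff'\sqrt{-g}\,d^3x$ for the bilinear pairing at $t=0$.

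We now show that, for smooth $f$ with azimuthal number $m\ge N$ supported in a fixed
shell outside the horizon, and for small real $\omega$,
\begin{subequations}
\label{low}
\begin{eqnarray}
G_s(\omega)f&=&\sum_{i=0}^{2N+2}\omega^iG_{s,i}f
+\delta_{mN}\,\kappa_s(\omega)\,(\psi_s^\vee,f)\,\psi_s+O(\omega^{2N+3}),\\
\kappa_s(\omega)&=&c_s\,\omega^{2N+2}\ln|\omega|+O(\omega^{2N+2}),
\end{eqnarray}
\end{subequations}
where $c_s$ is real and nonzero. In any $C^k$ norm on the shell, the $G_{s,i}f$ and
the error are bounded by finitely many derivatives of $f$, uniformly in $m$. For a
single mode this is the familiar branch point behind Price's law
\cite{Price,Leaver,Hod,Barack,CKO}. We derive it because we need both the reality of
$c_s$ and the uniformity.

The angular operator differs from its value at $\omega=0$ by a bounded perturbation,
and its eigenvalue gaps grow with $\ell$. Hence $\Theta$ and $\Lambda$ are analytic
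in a disc independent of $\ell$ and $m$, with bounds polynomial in $\ell$. In that
disc the spheroidal coefficients of $f$ decay faster than any power of $\ell$. It is
therefore enough to expand each radial Green's function, with constants polynomial
in $\ell$.

First consider a fixed mode. Put $u=\Delta^{(s+1)/2}R$ and
$\rho=r-1+isam/[\ell(\ell+1)]$. Expanding Eq.~(\ref{radial}) at large $\rho$ gives
\be
u''+\left[\omega^2+\frac{2is\omega+4\omega^2}{\rho}-\frac{\ell(\ell+1)}{\rho^2}
+O\!\left(\frac{(|\omega|+|\rho|^{-1})^2}{|\rho|^2}\right)\right]u=0.
\label{coulomb}
\ee
Denote the Wronskian by $[u_1,u_2]=u_1'u_2-u_1u_2'$. Choose a solution $\tilde u$,
analytic at $\omega=0$, with $[u^{\rm in},\tilde u]=1$, and normalize the outgoing
solution as $u^{\rm up}=\tilde u+\kappa u^{\rm in}$. The only nonanalytic part of
the Green's function $u^{\rm in}(r_<)u^{\rm up}(r_>)$ is then
$\kappa\,u^{\rm in}(r)u^{\rm in}(r')$.

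Following Leaver \cite{Leaver}, we continue $\kappa$ to a small disc slit along the
negative imaginary axis and compute its jump. In the variable $z=\omega\rho$ the
error term in Eq.~(\ref{coulomb}) is $O(\omega^2/z^2)$ for $|z|\ge1$. Integrate from
$z=i\infty$ to $z=i$, and then around the unit circle. Up to $O(\omega^2)$ the
outgoing solution on that circle is a multiple of the Whittaker function
$W_{-s+2i\omega,\,\ell+1/2}(-2iz)$. By Eq.~13.2.9 of Ref.~\cite{DLMF} it is
proportional to
\be
\hat u=z^{-\ell}f_1(z)+C_\ell\,\omega\,z^{\ell+1}f_2(z)\ln z+O(\omega^2),\qquad
C_\ell=-\frac{2^{2\ell+2}(\ell-s)!\,(\ell+s)!}{(2\ell)!\,(2\ell+1)!},
\label{whit}
\ee
where $f_1$ and $f_2$ are entire in $z$, analytic in $\omega$, and equal to $1$ at
$z=0$.\footnote{For $\ell=|s|=2$ one has $C_2=-8/15$, which reproduces the
coefficient of the quadrupolar tail potential of Ref.~\cite{BD}.}

To carry $u^{\rm in}$ out to $|z|=1$ we use Volterra iteration, about the static
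equation for $r\le|\omega|^{-1/2}$ and about the Whittaker equation beyond. In both
ranges the neglected potential $\delta V$ obeys
$\int r|\delta V|dr=O(|\omega|^{1/2})$. Thus at $|z|=1$
\be
u^{\rm in}=\omega^{-\ell-1}\left[z^{\ell+1}f_2+O(|\omega|^{1/2})\right],\qquad
u^{\rm up}=\frac{\omega^\ell\,\hat u}{2\ell+1}\left[1+O(|\omega|^{1/2})\right].
\ee
Running the iteration inward gives $u^{\rm up}=O(r^{-\ell})$, so $\kappa$ is
analytic and bounded on the slit disc. Its jump across the slit equals the Wronskian
of the two boundary values of $u^{\rm up}$. By Eq.~(\ref{whit}) this is
$2\pi iC_\ell\,\omega^{2\ell+2}[1+O(|\omega|^{1/2})]/(2\ell+1)$. Cauchy's formula
then gives, for real $\omega$,
\be
\kappa=\mbox{polynomial}+\frac{C_\ell}{2\ell+1}\,\omega^{2\ell+2}\ln|\omega|
+O(\omega^{2\ell+2}).
\ee
For $\ell=N$ this yields the term $\kappa_s$ in Eq.~(\ref{low}). For $\ell>N$ the
nonpolynomial part falls within the error.

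Second, we treat all large $\ell$ uniformly. Let $\sum_i\omega^i{\cal L}_i$ be the
radial operator, conjugated near the horizon to its ingoing form. For $i\ge1$ the
${\cal L}_i$ have order at most one and smooth coefficients of size $O(\ell r^2)$.
At $\omega=0$ the bracket in Eq.~(\ref{radial}) has real part below $-\ell^2/2$ for
$r\ge r_0$, with $r_0$ independent of $\ell$ and $m$. Given $\eta>0$, the function
$r^{-\eta}$ is therefore a supersolution there for all large $\ell$. Apply the
maximum principle to $|{\cal L}_0^{-1}f|$, using the static version of
Eq.~(\ref{millet}) for $r\le r_0$. It shows that ${\cal L}_0^{-1}$ preserves the
falloff $r^{-\eta}$, with constants polynomial in $\ell$. The differential equation
extends this to derivatives.

Now define
\be
R_0={\cal L}_0^{-1}f,\qquad
R_i=-{\cal L}_0^{-1}\sum_{j=1}^i{\cal L}_jR_{i-j}=O(r^{2i-\eta}).
\ee
The sum $\sum_{i<I}\omega^iR_i$ solves the sourced radial equation up to a residual
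$O(\omega^Ir^{2I-\eta})$. It is regular on the horizon, and for large $\eta$ it
decays too fast to contain an incoming wave. It thus differs from the retarded
solution by the Green's function acting on the residual. Taking $I=2N+3+p$ and
$\eta$ large, Eq.~(\ref{millet}) bounds the difference by a power of $\ell$ times
$|\omega|^{2N+3}$. This covers all but finitely many modes, and those are covered by
the first step. Equation~(\ref{low}) follows.

\bigskip
\noindent\textit{Application to the self-force on resonant orbits:}
We consider generic bound geodesics, meaning $0<e<1$, Carter constant $Q>0$ and
axial angular momentum $L_z\ne0$. The constants $E$, $L_z$ and $Q$ refer to unit
mass. The mean advances of the polar phase and of the node per radial cycle are
\be
\alpha=2\pi\,\frac{\omega^\theta}{\omega^r},\qquad
\beta=2\pi\,\frac{\omega^\phi-{\rm sgn}(L_z)\,\omega^\theta}{\omega^r}.
\ee
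On a resonance $\alpha=2\pi n'/n$, with $n$ and $n'$ coprime. The $r$--$\theta$
motion repeats after $n$ radial cycles, which take a coordinate time $P$. The orbit
is invariant under the isometry
\be
(t,\phi)\to(t+P,\phi+\Phi),\qquad \Phi=n(\alpha+\beta)\pmod{2\pi}.
\label{iso}
\ee
Any invariant field is a sum of modes $e^{im\phi-i\omega_{mj}t}$, with
$\omega_{mj}=(m\Phi+2\pi j)/P$ and $j$ an integer.

We label the orbits on a resonant torus by the value $\chi$ of the Mino polar phase
\cite{Mino} at an apoastron. The Mino angles and the canonical angles differ by a
displacement along the orbit, so $\bk\cdot{\bf q}=k_\theta\chi$ for resonant $\bk$,
with a suitable choice of origin. Before its reduction to the form (\ref{ham}), the
Hamiltonian perturbation of Ref.~\cite{BF} is $-\mu^2h_{uu}/4$. Here
$h_{uu}=h_{ab}u^au^b$, and $h_{ab}$ is the regularized time-symmetric field per unit
mass. The time-antisymmetric field does not contribute to the orbit average, and the
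reduction divides by $\mu$ and by the mean of $dt/d\tau$. Hence
\be
\sum_{\bk\ {\rm resonant}}H_\bk\,e^{ik_\theta\chi}=-\frac{W(\chi)}{4P},\qquad
W=\oint h^{\rm R}_{uu}\,d\tau ,
\label{Wdef}
\ee
where $h^{\rm R}$ is the Detweiler-Whiting regular field \cite{DW} and the integral
is over one period.

We need two standard properties of the retarded field, which we take as part of the
definition of the self-force on a bound geodesic. (i) It is real and invariant under
(\ref{iso}), and the Weyl scalars of its modes with $\omega\ne0$ obey retarded
boundary conditions. (ii) Its stationary axisymmetric part is generated by a Green's
function that does not depend on the orbit. Both hold in the setting of
Ref.~\cite{BF}. We make no further use of the Lorenz gauge, or of the decay of the
Lorenz-gauge Green's function that is assumed there.

Take a smooth curve in the resonant surface along which $\Phi=\Phi_0+\delta$, where
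$\Phi_0/2\pi$ is a fraction with reduced denominator $N\ge3$. Call $\delta>0$
{\it admissible} if $|P\omega_{mj}|\ge\delta^2/m^2$ for all $m\neq0$ and all $j$. In
$[\epsilon,2\epsilon]$ each $m$ excludes $O(|m|)$ intervals of length
$O(\epsilon^2/|m|^3)$, so only a fraction $O(\epsilon)$ of the values is
inadmissible. Call a quantity {\it tame} if it equals a Laurent polynomial in
$\delta$, with at most a simple pole, plus $O(\delta^{2N+2})$. This is to hold
uniformly in $\chi$ as $\delta\to0$ through admissible values. We now show that
\be
W(\chi)=\mbox{tame}+\frac{C}{P}\left(\frac{N\delta}{P}\right)^{2N+2}\ln\delta\;\,
{\rm Re}\left[F(\chi)+F(\chi+\pi)\right],
\label{main}
\ee
where $C$ is a real nonzero constant and
\be
F(\chi)=\oint b^\vee_{uu}\,d\tau\ \oint(\Pi b)_{uu}\,d\tau
\label{Fdef}
\ee
is evaluated on the closed orbit $\delta=0$. Here $\Pi$ is the equatorial
reflection, and $b$ and $b^\vee$ are vacuum perturbations, static at $\delta=0$,
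that are defined in Eq.~(\ref{bdef}) below. The derivation has four steps.

First, we replace the particle by a smooth source, as in the effective source method
\cite{eff}. Let $h^{\rm P}$ be the Detweiler-Whiting singular field times an
invariant cutoff that equals one near the worldline. Let ${\cal E}$ be the
linearized Einstein operator and $T$ the stress-energy tensor per unit mass. The
residual field $h=h^{\rm ret}-h^{\rm P}$ equals $h^{\rm R}$ near the worldline and
obeys
\be
{\cal E}h=S\equiv8\pi T-{\cal E}h^{\rm P}.
\ee
The source $S$ is conserved, vanishes near the worldline, and is supported in a
fixed shell. It is jointly smooth in position, $\delta$ and $\chi$. Its modes
$S_{mj}$, and all their derivatives, therefore decay faster than any power of
$|m|+|j|$. Contract $8\pi T=S+{\cal E}h^{\rm P}$ with $h$ and integrate over one
period. Since ${\cal E}$ is formally self-adjoint,
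\be
8\pi W=\int S^{ab}h^{\rm P}_{ab}\sqrt{-g}\,d^4x+P\sum_{m,j}(\bar S_{mj},h_{mj}).
\label{Wsum}
\ee
The first term is smooth in $\delta$, and by (ii) so is the term $m=j=0$. Each of
the remaining terms is gauge invariant because $S$ is conserved. Terms with opposite
$(m,j)$ are complex conjugates.

Second, we express those terms through $G_\pm\equiv G_{\pm2}$. Let
${\cal T}_+h=\Psi_0$ and ${\cal T}_-h=(r-ia\cos\theta)^4\Psi_4$, where $\Psi_0$ and
$\Psi_4$ are the perturbed Weyl scalars. Let ${\cal S}_\pm$ be the operators in
Wald's identity ${\cal O}_\pm{\cal T}_\pm={\cal S}_\pm{\cal E}$ \cite{Wald}.
Aksteiner, Andersson and B\"ackdahl \cite{AAB} showed that any symmetric tensor $h$
satisfies
\be
\partial_th\simeq\tfrac43\left({\cal S}_-^\dagger{\cal T}_+
-{\cal S}_+^\dagger{\cal T}_-\right)h+{\cal N}{\cal E}h ;
\label{aab}
\ee
we use the form given in Eq.~(36) of Ref.~\cite{WKD}. Here ${\cal N}$ is a
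differential operator, and $\simeq$ denotes equality up to $\nabla_{(a}\xi_{b)}$
with $\xi$ built locally from $h$. For $\omega=\omega_{mj}\ne0$, property (i) gives
\be
h_{mj}\simeq\frac{i}{\omega}\left[\tfrac43{\cal S}_-^\dagger G_+{\cal S}_+
-\tfrac43{\cal S}_+^\dagger G_-{\cal S}_-+{\cal N}\right]S_{mj}.
\label{hmode}
\ee

Third, we show that all but one conjugate pair of modes sum to a tame quantity. For
admissible $\delta$, Eqs.~(\ref{millet}) and (\ref{hmode}) cost only fixed powers of
$|m|+|j|$ and $1/\delta$. By the rapid decay of $S_{mj}$, the modes with
$|m|>\delta^{-1/2}$ then contribute less than any power of $\delta$. The remaining
modes are of two kinds.
\begin{itemize}
\item If $m\Phi_0+2\pi j\ne0$, then $|P\omega_{mj}|\ge\pi/N$ on the whole interval
$[0,\delta]$. Equation~(\ref{millet}) allows a Taylor expansion in $\delta$ to any
order.
\item If $m\Phi_0+2\pi j=0$, then $N$ divides $m$ and
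$\omega_{mj}=m\delta/P=O(\delta^{1/2})$. For $|m|\ge2N$, Eqs.~(\ref{low}) and
(\ref{hmode}) show that the term is tame.
\end{itemize}
In both cases the coefficients and the error bounds decay rapidly in $|m|+|j|$. The
sums of the coefficients can thus be extended past $|m|=\delta^{-1/2}$ with
negligible error, and the total is tame.

Fourth, we evaluate the remaining mode, with $m=N$ and $\omega=N\delta/P$, dropping
its labels. Define the vacuum perturbations
\be
b={\cal S}_+^\dagger\psi_-,\qquad b^\vee={\cal S}_+^\dagger\psi_+^\vee .
\label{bdef}
\ee
The reflection acts on the tetrad by $l^a\to l^a$ and $m^a\to-\bar m^a$, so
$\Pi b=\bar{\cal S}_+^\dagger\Pi\psi_-$. The Weyl scalars of such perturbations are
given by Eqs.~(34a), (34b) and (34d) of Ref.~\cite{WKD}. Combined with the
Teukolsky-Starobinsky identities \cite{Teuk} they read
\be
{\cal T}_+b=0,\qquad
{\cal T}_+\Pi b=\tfrac14(l^a\partial_a)^4\,\Pi\psi_-=\nu_+\psi_+,\qquad
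{\cal T}_-\Pi b=\nu_-\psi_- ,
\label{ts}
\ee
with $\nu_\pm$ analytic in $\omega$. Comparing leading powers of $r$ at $\omega=0$
gives $\nu_+(0)=\pm\frac14(N+2)!/(N-2)!$, which is real and nonzero. Applying
Eq.~(\ref{aab}) to $\Pi b$ then shows that ${\cal S}_-^\dagger\psi_+$ is a linear
combination of $b$ and $\Pi b$, up to gauge. Inserting Eq.~(\ref{low}) into
Eq.~(\ref{hmode}) therefore gives
\be
h\simeq\mbox{tame}+X\,b+Y\,\Pi b
\label{XY}
\ee
for some numbers $X$ and $Y$ that depend on $\delta$ and $\chi$. The first term is
tame together with its derivatives.

To find $Y$, apply the gauge invariant operator ${\cal T}_+$ to Eq.~(\ref{XY}). The
right side becomes $\mbox{tame}+\nu_+Y\psi_+$. The left side is $G_+{\cal S}_+S$,
which by Eq.~(\ref{low}) is $\mbox{tame}+\kappa_+(b^\vee,S)\psi_+$. To find $X$,
apply ${\cal T}_+\Pi$ instead. This yields the reflection of the conjugate Weyl
scalar, which is also retarded because the full field is real, so that
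${\cal T}_+\Pi h=G_+{\cal S}_+\Pi S$. We obtain
\be
Y=\mbox{tame}+\frac{\kappa_+}{\nu_+}(b^\vee,S),\qquad
X=\mbox{tame}+\frac{\kappa_+}{\nu_+}(\Pi b^\vee,S).
\ee
When $S$ is paired with a vacuum perturbation, the term ${\cal E}h^{\rm P}$ drops
out. Thus $P(b^\vee,S)=8\pi\oint b^\vee_{uu}d\tau$ and
$P(\bar S,\Pi b)=8\pi\oint(\Pi b)_{uu}d\tau$. The $X$ term is the $Y$ term for the
reflected orbit, whose phase is $\chi+\pi$. Adding the conjugate mode in
Eq.~(\ref{Wsum}) gives Eq.~(\ref{main}), with $C=16\pi c_{+2}/\nu_+(0)$.\footnote{For
a scalar charge, $W$ is the integral of the regular scalar field over a period, and
the modes of the residual field are given directly by $G_0(\omega)$. The first and
third steps are unchanged. Equation~(\ref{low}) then yields Eq.~(\ref{main}) with
$F=\oint\psi_0^\vee d\tau\oint\psi_0\,d\tau$. These static solutions have the
asymptotic form (\ref{far}), so the rest of the argument applies as written.}

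\bigskip
\noindent\textit{Specialization to highly eccentric orbits:}
It remains to show that the coefficient of the logarithm contains the required
harmonics of $\chi$. We do so by moving the closed orbit toward the marginally bound
limit $E=1$ at fixed $\alpha$ and $\beta$. In Mino time, $1/r$ oscillates between
two simple roots of a quartic, one of which passes through zero at $E=1$. Hence
$\alpha$ and $\beta$ are analytic in $(E,L_z,Q)$ across $E=1$. Put $L^2=Q+L_z^2$ and
$\cos\iota=L_z/L$. Call a marginally bound orbit {\it nondegenerate} if $Q>0$,
$L_z\ne0$ and $\partial(\alpha,\beta)/\partial(L,L_z)\ne0$.

We define ${\cal U}$ to be the set of tori that can be joined to a nondegenerate
marginally bound orbit by an arc of generic bound tori on which $\alpha$ and $\beta$
are constant and $d\alpha\wedge d\beta\neq0$. By the implicit function theorem
${\cal U}$ is open and these arcs are analytic.

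We first prove (B). Let $d=n/\gcd(n,2)$. The resonant $k_\theta$ are the multiples
of $n$, so for even $k_\theta$ the integer $k_\theta/2$ is a multiple of $d$. Since
$\beta$ takes an interval of values on ${\cal V}$, some arc through ${\cal V}$ has
\be
n(\alpha+\beta)=4\pi l_0/N,
\label{choice}
\ee
where $N\ge d+|k_\theta|/2$ is an odd prime that does not divide the integer $l_0$.
Equation~(\ref{main}) applies at each point of this arc. Let $A_\bk$ be the
coefficient of $e^{ik_\theta\chi}$ in ${\rm Re}\,F$. It is analytic along the arc,
since the geodesics and the static solutions are analytic.

We evaluate $A_\bk$ as the apoastron $r_a$ tends to infinity. At large $r$ the
static $\psi_-$ and $\psi_+^\vee$ are real multiples of $r^{N+2}\,{}_{-2}Y_{NN}$ and
$r^{N+2}\,\overline{{}_2Y_{NN}}$. All orthonormal components of $b$ and $b^\vee$ are
then $O(r^N)$. Their leading $tt$ components come from the $l_al_b$ term of
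${\cal S}_+^\dagger$, which is a real multiple of $r^{-2}$ times the square of the
spin-raising operator. The orbital velocity is $O(r^{-1/2})$. Therefore, up to real
nonzero constants,
\be
(\Pi b)_{uu}=(r\sin\theta\,e^{i\phi})^N+O(r^{N-1/2}),\qquad
b^\vee_{uu}=(r\sin\theta\,e^{-i\phi})^N+O(r^{N-1/2}).
\label{far}
\ee

Over one radial cycle $\int r^Nd\tau$ grows as $r_a^{N+3/2}$. The part of the cycle
with $r<\epsilon r_a$ contributes a fraction $O(\epsilon^{N+3/2})$ of this. The rest
lasts a Mino time $O((\epsilon r_a)^{-1/2})$, so in the limit $\theta$ and $\phi$
are constant there. Each integral in Eq.~(\ref{Fdef}) thus becomes a sum over the
$n$ apoastron directions of the limiting orbit with $E=1$.

At $E=1$ the angular equations in Mino time $\lambda$ are
\be
\left(\frac{d\cos\theta}{d\lambda}\right)^2=Q-L^2\cos^2\theta,\qquad
\frac{d\phi}{d\lambda}=\frac{L_z}{\sin^2\theta}+\frac{a(2r-aL_z)}{\Delta}.
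\label{angular}
\ee
They describe uniform motion at the rate $L$ on a great circle of inclination
$\iota$, whose node advances at the rate given by the last term. Measuring $\chi$
from the node, the direction of the $j$th apoastron is, up to a common rotation,
\be
\sin\theta_j\,e^{i\phi_j}=e^{ij\beta}\left[\cos^2\tfrac\iota2\;e^{i(\chi+j\alpha)}
+\sin^2\tfrac\iota2\;e^{-i(\chi+j\alpha)}\right].
\ee
It follows that $r_a^{-2N-3}F$ tends to a real nonzero multiple of $|Z(\chi)|^2$,
uniformly in $\chi$, where
\be
Z(\chi)=\sum_{j=0}^{n-1}(\sin\theta_j\,e^{i\phi_j})^N
=\sum_{l=0}^Nw_l\,e^{i(N-2l)\chi}\sum_{j=0}^{n-1}e^{4\pi ij(l_0-ln')/n}.
\ee
Here we used Eq.~(\ref{choice}) and defined
\be
w_l=\binom Nl\cos^{2N-2l}\tfrac\iota2\;\sin^{2l}\tfrac\iota2>0 .
\ee
The last sum over $j$ equals $n$ if $ln'\equiv l_0\pmod d$ and vanishes otherwise.
Since $n'$ and $d$ are coprime, this selects one residue class of $l$ modulo $d$.
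The coefficient of $e^{ik_\theta\chi}$ in $|Z|^2$ is therefore
\be
n^2\sum_l w_l\,w_{l+|k_\theta|/2}>0,
\label{positive}
\ee
where $l$ runs over the members of that class with $0\le l\le N-|k_\theta|/2$. The
sum is not empty because $N\ge d+|k_\theta|/2$.

Thus $A_\bk$ has only isolated zeros on the arc. Choose a segment of the arc in
${\cal V}$ on which $A_\bk\ne0$, and fill a neighborhood of it in ${\cal V}$ with
transverse curves. On each curve, Eqs.~(\ref{Wdef}) and (\ref{main}) give
\be
H_\bk=\mbox{tame}-\frac{CA_\bk}{2P^2}\left(\frac{N\delta}{P}\right)^{2N+2}\ln\delta .
\label{Hlog}
\ee
Suppose $H_\bk$ agreed almost everywhere with a smooth function. By Fubini's theorem
it would do so, on one of these curves, along a sequence of admissible $\delta\to0$.
Along that sequence $\delta^{2N+2}\ln\delta$ would equal a Laurent polynomial plus
$O(\delta^{2N+2})$, which is impossible. This proves (B).

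We now prove (A). For its first part it suffices to find a nondegenerate marginally
bound orbit with any prescribed $\alpha=\alpha_0>2\pi$. At $E=1$ the radial
potential is
\be
V_r=(2r-aL_z)^2-\Delta\,(L^2-2r)=2(r-r_1)(r-r_2)(r-r_3),
\label{Vr}
\ee
where $r_1>r_+$ is the periastron and $L^2=2(r_1+r_2+r_3)$. From $V_r(r_+)\ge0$ and
$V_r(0)=-a^2Q$ we have $r_1>r_2\ge r_+$ and $r_2\ge r_3\ge0$. With
$\xi^2=(r_2-r_3)/(r_1-r_3)$, Eq.~(\ref{angular}) gives
\be
\alpha=2L\int_{r_1}^\infty\frac{dr}{\sqrt{V_r}}
=4\,{\rm K}(\xi)\sqrt{1+\xi^2+\frac{3r_3}{r_1-r_3}},\qquad
\beta=2a\int_{r_1}^\infty\frac{(2r-aL_z)\,dr}{\Delta\sqrt{V_r}},
\label{alphabeta}
\ee
where ${\rm K}$ is the complete elliptic integral of the first kind. We have
$\alpha\to\infty$ as $r_2\to r_1$. As $L\to\infty$ the root $r_2$ stays bounded and
$\alpha\to2\pi$. The level set $\alpha=\alpha_0$ in the wedge $|L_z|\le L$ is
therefore compact.

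It is also a regular curve. To see this, note that $2r_1>aL_z$, since otherwise
$V_r(aL_z/2)\ge0$ would give $aL_z\ge L^2$, whereas $L>2$. The equation $V_r(r_1)=0$
gives $(2r_1-aL_z)^2=2(r_2+r_3)\Delta(r_1)\ge2(r_1-r_2)^2$. Hence
$2r-aL_z\ge\sqrt2\,(r-r_2)$ for all $r\ge r_1$. Since $\sqrt2<3/2$, the function
$f=(2r-aL_z)[(r-r_2)(r-r_3)]^{-3/2}$ is decreasing there. Differentiating
Eq.~(\ref{alphabeta}) gives a finite-part integral, which after integration by parts
is
\be
\left.\frac{\partial\alpha}{\partial L_z}\right|_L
=\sqrt2\,aL\int_{r_1}^\infty\frac{f'(r)\,dr}{\sqrt{r-r_1}}<0 .
\ee

On the two boundaries of the wedge the orbits are equatorial, $r_3=0$, and $\alpha$
is an increasing function of $\xi$ alone. Put $\sigma=a\,{\rm sgn}L_z$, $r_1=y^2$
and $c=\sqrt{2(1+\xi^2)}$. Equation~(\ref{Vr}) then gives $L=cy$ and
$\sigma=y(c-\xi y)$. Because $c\ge1+\xi$, the last equation has exactly one root
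$y>1$, and this root decreases with $\sigma$. The level set thus meets each boundary
once, transversally, and so contains an arc that joins the prograde boundary to the
retrograde one.

We compare $\beta$ at the two ends of this arc, which have the same $\xi$.
Substituting $r=y^2w$ with $w=1/\sin^2\vartheta$, we find
\be
\frac\beta a=2\sqrt2\int_0^{\pi/2}\frac{B_1}{yB_2}\,
\frac{d\vartheta}{\sqrt{1-\xi^2\sin^2\vartheta}},\qquad
B_1=2w-c^2+c\xi y,\quad B_2=y^2w^2-2w+(c-\xi y)^2 .
\ee
Regard this as a function of $y>1$ at fixed $\xi$. Both $B_1$ and $B_2$ increase
with $w$. At $w=1$ they equal $\xi(cy-2\xi)>0$ and $B_1^2/2\xi^2$, so both are
positive. One checks that $y\partial_yB_2=2(B_1+B_2)$, and that $V_r\ge0$ is
equivalent to $B_1/B_2\ge c\xi y/B_1-1$. Therefore
\be
y\,\partial_y\ln\frac{B_1}{yB_2}=\frac{c\xi y}{B_1}-3-\frac{2B_1}{B_2}<-2 .
\ee
So $\beta$ differs at the two ends. By analyticity, all but finitely many points of
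the arc are nondegenerate, as required.

For the second part of (A), let $v^{-2}$ be the semilatus rectum. The functions
$\alpha$ and $\beta$ are analytic in $(v,e,\cos\iota)$ near the Kepler limit $v=0$,
for $0\le e\le1$. The standard precession formulae \cite{Will} are
\be
\frac\alpha{2\pi}=1+3v^2-6av^3\cos\iota+O(v^4),\qquad
\frac\beta{2\pi}=2av^3-\tfrac32a^2v^4\cos\iota+O(v^5).
\ee
They imply
\be
\tilde v\equiv\sqrt{\frac{\alpha-2\pi}{6\pi}}=v+O(v^2),\qquad
\frac{4}{9a\tilde v}\left(\frac{\beta}{4\pi a\tilde v^3}-1\right)=\cos\iota+O(v).
\ee
For small $v$ these two functions of $\alpha$ and $\beta$, together with $e$, form a
coordinate system. Increasing $e$ to $1$ with both held fixed changes $\cos\iota$
only by $O(v)$, and gives an arc of the kind that defines ${\cal U}$. This completes
the proof of (A).

\bigskip
\noindent\textit{Application: Absence of a perturbed Carter constant:}
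Averaging Hamilton's equations over a resonant orbit gives, for any function
$I_0(J)$ \cite{Isoyama,BF},
\be
\left\langle\frac{dI_0}{dt}\right\rangle
=-i\mu\sum_{\bk\ {\rm resonant}}\left(k_r\frac{\partial I_0}{\partial J_r}
+k_\theta\frac{\partial I_0}{\partial J_\theta}\right)H_\bk\,e^{ik_\theta\chi}.
\label{drift}
\ee
The derivative in parentheses is along the vector field
$\omega^\theta\partial_{J_r}-\omega^r\partial_{J_\theta}$, which changes $Q$ at
fixed $E$ and $L_z$. By (A) and (B), every resonance with $n'/n>1$ therefore
contains orbits on which the conservative self-force gives
$\langle dQ/dt\rangle\ne0$. This includes the strong-field $3{:}2$ and $2{:}1$
resonances, for every spin $0<a<1$. The conjecture of Ref.~\cite{FH} is thus false,
and the evolution of $Q$ across a resonance cannot in general be obtained from the
radiative field alone.

Poincar\'e's classical argument now rules out a third integral. Suppose that
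$I_0(J)+\mu I_1(q,J)$ is conserved to first order on an open subset of ${\cal U}$,
with $I_0$ continuously differentiable and $I_1$ bounded on each torus. Then the
average (\ref{drift}) vanishes for all $\chi$, so
$(\omega^\theta\partial_{J_r}-\omega^r\partial_{J_\theta})I_0=0$ on every torus with
a nonzero resonant amplitude. Resonant surfaces are dense in ${\cal U}$, and by (B)
such tori are dense in each of them. By continuity the equation holds throughout the
subset, and $I_0$ is locally a function of $E$ and $L_z$ only.

\bigskip
\noindent\textit{Application: Regularity of the redshift invariant:}
The case $\bk=0$ of (B) concerns the torus-averaged Hamiltonian of
Ref.~\cite{Fujita}. Up to a smooth nonzero factor this is the first-order correction
to the generalized redshift. Every open subset of ${\cal U}$ meets a resonant
surface, so the redshift is not a $C^\infty$ function of the orbital parameters on
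any such subset. First-order canonical transformations change neither this average
nor the resonant amplitudes. No such transformation can therefore make the
Hamiltonian (\ref{ham}) smooth. The logarithms in Eq.~(\ref{Hlog}) first appear in
derivatives of order $2N+2$, so they do not themselves obstruct Hamilton's equations
or the first law of binary mechanics, which involve only first derivatives.

\bigskip
\noindent\textit{Conclusions:}
The resonant terms that distinguish the Hamiltonian of Ref.~\cite{BF} from an
integrable one are present for every rotating subextremal black hole, at every
resonance with $\omega^\theta>\omega^r$, and in every harmonic allowed by symmetry.
They are forced by the backscattering of low-frequency waves off the mass of the
hole. Our method does not give the size of the amplitudes, or decide whether they
vanish on one specified orbit; both questions call for numerical work. We have shown
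that the broken tori are dense only within ${\cal U}$, and it remains open whether
they are dense among all bound orbits.

\end{document}
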